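\documentclass{amsproc}

\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\Im}{\mathrm{Im}}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\I}{\mathfrak{i}}
\newcommand{\base}{\I\vec{1}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\pois}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\bar}{\overline}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Herglotz-Nevanlinna functions]{A short proof of the integral representation for Herglotz-Nevanlinna functions in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


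\begin{abstract}
The theorem of Luger and Nedic that characterizes Herglotz-Nevanlinna functions in $n$ variables by an integral representation is given a short, self-contained proof. The difference $q(\vec{z})-\bar{q(\vec{w})}$ is represented in place of $q(\vec{z})$. The linear term then comes from Hermitian symmetry, and the Nevanlinna condition from the choice $\vec{w}=\vec{z}$.
\end{abstract}

\maketitle

\section{Introduction}

A Herglotz-Nevanlinna function is a holomorphic map from a product of upper half-planes into the closed upper half-plane. In one variable, such functions are described by the classical formula of Nevanlinna \cite{Nevanlinna} and Cauer \cite{Cauer}. Representations in several variables go back to Vladimirov \cite{Vladimirov}. Luger and Nedic proved, first for $n=2$ in \cite{LN2} and then for all $n$ in \cite{LN}, that the class consists exactly of the functions
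$$q(\vec{z}) = a + \sum_{\ell=1}^n b_\ell z_\ell + \frac{1}{\pi^n}\int_{\R^n}K_n(\vec{z},\vec{t})\diff\mu(\vec{t}).$$
Here $a$ is real, the $b_\ell$ are non-negative, $K_n$ is an explicit kernel, and the positive measure $\mu$ obeys a growth condition and the so-called Nevanlinna condition. The full statement is Theorem \ref{thm:main} below.

The proofs known to us start from the theorem of Kor\'anyi and Puk\'anszky \cite{KP} on the polydisk. It provides a measure on the torus, that is, on $\R^n$ together with $n$ faces at infinity. The difficulty is to show that the faces contribute only a linear function, and that the rest of the measure satisfies the Nevanlinna condition. In \cite{LN}, the torus is cut into $2^n$ pieces, and the pieces at infinity are treated by an induction involving iterated non-tangential limits. Calzi \cite{Calzi} extends the result to certain Siegel domains, by a proof that he describes as similar but somewhat simplified. The shortest route we know of can be assembled from the work of Nedic and Saksman \cite[Sections 2.2 and 2.3]{NS}. They use the theorem of F.~and M.~Riesz and the uniqueness of Fourier coefficients to show that each face carries a multiple of the Lebesgue measure, and they describe how the data on the polydisk correspond to $(a,\vec{b},\mu)$.

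In the proof given here, the measure on a face never has to be identified. We represent the function $q(\vec{z})-\bar{q(\vec{w})}$ of two points. As it is the sum of a function of $\vec{z}$ and a function of $\vec{w}$, the coefficient contributed by a face does not depend on $\vec{w}$. This coefficient is also Hermitian in $(\vec{z},\vec{w})$, so it is a constant. The faces can therefore be removed one at a time, with no attention paid to their intersections. In the resulting identity, $\vec{w}=(\I,\ldots,\I)$ gives the representation and $\vec{w}=\vec{z}$ gives the Nevanlinna condition. We need no Fourier analysis, no F.~and M.~Riesz theorem, and no earlier representation theorem, not even in one variable.

The two-point identity is not itself new. Its polydisk counterpart lies behind the interpolation theorem of \cite{KP}, and Nedic \cite{Nedic}, taking Theorem \ref{thm:main} as known, uses the half-plane version to characterize Herglotz-Nevanlinna functions by positive semi-definite functions. Our contribution is to establish it first and to let its symmetry dispose of the faces, which is Step 3b of the proof. The compactness argument in Step 3a is that of Herglotz and of \cite{KP}, written in half-plane coordinates. Proposition \ref{prop:kernel} and the easy Steps 1 and 2 follow \cite{LN} and are proved in full.

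Section \ref{sec:notation} sets up the notation. Section \ref{sec:kernel} expresses the kernel $K_n$ and the Nevanlinna condition through a single two-point kernel. The theorem is stated and proved in Section \ref{sec:main}.

\section{Notation and prerequisites}\label{sec:notation}

Let $n\geq1$, let $\C^+$ be the open upper half-plane, and put $\C^{+n}:=(\C^+)^n$. Both $\vec{z}$ and $\vec{w}$ stand for points of $\C^{+n}$, and $\base:=(\I,\ldots,\I)$.

\begin{definition}
We call $q\colon\C^{+n}\to\C$ a \emph{Herglotz-Nevanlinna function} if $q$ is holomorphic and $\Im[q]\geq0$.
\end{definition}

For $\vec{t}\in\R^n$, define a weight and the Poisson kernel by
$$\omega(\vec{t}):=\prod_{\ell=1}^n(1+t_\ell^2),\qquad \pois_n(\vec{z},\vec{t}):=\prod_{\ell=1}^n\frac{\Im[z_\ell]}{|t_\ell-z_\ell|^2}.$$
A positive Borel measure $\mu$ on $\R^n$ satisfies the \emph{growth condition} if
\begin{equation}\label{eq:growth}
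\int_{\R^n}\frac{\diff\mu(\vec{t})}{\omega(\vec{t})}<\infty.
\end{equation}

Let $\R\cup\{\infty\}$ be the one-point compactification of $\R$. The compact metrizable space $X:=(\R\cup\{\infty\})^n$ consists of $\R^n$ and the \emph{faces}
$$F_j:=\{\vec{t}\in X~|~t_j=\infty\},\qquad j=1,\ldots,n.$$

Besides the residue theorem and the theorems of Fubini and Lebesgue, we use two textbook facts. The first is Helly's selection principle: a sequence of positive Borel measures on $X$ with bounded total masses has a weak-$*$ convergent subsequence, whose limit is a finite positive measure. The second is needed only for uniqueness. For a bounded continuous function $\psi$ on $\R^n$, the Poisson means
\begin{equation}\label{eq:means}
\psi_\eps(\vec{t}):=\frac{1}{\pi^n}\int_{\R^n}\psi(\vec{x})\pois_n(\vec{x}+\eps\base,\vec{t})\diff\vec{x}
\end{equation}
tend pointwise to $\psi$ as $\eps\to0^+$. For $\psi=1/\omega$, they equal $\pois_n((1+\eps)\base,\vec{t})$, which is at most $2^n/\omega(\vec{t})$ when $\eps\leq1$.

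\section{The kernels $K_n$ and $D_n$}\label{sec:kernel}

Everything will be written in terms of the two-point kernel
$$D_n(\vec{z},\vec{w},\vec{t}):=\frac{1}{(2\I)^n}\prod_{\ell=1}^n\left(\frac{1}{t_\ell-z_\ell}-\frac{1}{t_\ell-\bar{w_\ell}}\right).$$
Its diagonal is the Poisson kernel, $D_n(\vec{z},\vec{z},\vec{t})=\pois_n(\vec{z},\vec{t})$, and the kernel of \cite{LN} is, by definition,
\begin{equation}\label{eq:K}
K_n(\vec{z},\vec{t}):=\I\big(2D_n(\vec{z},\base,\vec{t})-D_n(\base,\base,\vec{t})\big).
\end{equation}
We have $\omega(\vec{t})D_n(\vec{z},\vec{w},\vec{t})=\prod_{\ell=1}^n k(z_\ell,w_\ell,t_\ell)$, where
$$k(z,w,t):=\frac{z-\bar{w}}{2\I}\cdot\frac{1+t^2}{(t-z)(t-\bar{w})},\qquad k(z,w,\infty):=\frac{z-\bar{w}}{2\I}.$$
The function $k$ is continuous on $\C^+\times\C^+\times(\R\cup\{\infty\})$, and
\begin{equation}\label{eq:k}
\bar{k(z,w,t)}=k(w,z,t),\qquad k(\I,\I,t)=1.
\end{equation}
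In particular, conjugating $D_n$ interchanges $\vec{z}$ and $\vec{w}$, and $\omega D_n$ is bounded in $\vec{t}$, locally uniformly in $\vec{z}$ and $\vec{w}$.

Following \cite{LN}, put
$$N_{-1,j}:=\frac{1}{t_j-z_j}-\frac{1}{t_j-\I},\quad N_{0,j}:=\frac{1}{t_j-\I}-\frac{1}{t_j+\I},\quad N_{1,j}:=\frac{1}{t_j+\I}-\frac{1}{t_j-\bar{z_j}}.$$
For fixed $\vec{z}$, each of these is bounded by a constant times $(1+t_j^2)^{-1}$. A measure $\mu$ with property \eqref{eq:growth} satisfies the \emph{Nevanlinna condition} if
\begin{equation}\label{eq:nev}
\sum_{\substack{\vec{\rho}\in\{-1,0,1\}^n\\ -1\in\vec{\rho}\,\wedge\,1\in\vec{\rho}}}\int_{\R^n}N_{\rho_1,1}\cdots N_{\rho_n,n}\,\diff\mu(\vec{t})=0\qquad\text{for all }\vec{z}\in\C^{+n}.
\end{equation}
The sum runs over those $\vec{\rho}$ that have both $-1$ and $1$ among their entries.

\begin{proposition}\label{prop:kernel}
For a measure $\mu$ with property \eqref{eq:growth}, condition \eqref{eq:nev} is equivalent to
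$$\int_{\R^n}\Im[K_n(\vec{z},\vec{t})]\diff\mu(\vec{t})=\int_{\R^n}\pois_n(\vec{z},\vec{t})\diff\mu(\vec{t})\qquad\text{for all }\vec{z}\in\C^{+n}.$$
\end{proposition}

\begin{proof}
We suppress $\vec{t}$. The sum of the products $(2\I)^{-n}N_{\rho_1,1}\cdots N_{\rho_n,n}$ over all $\vec{\rho}$ is $(2\I)^{-n}\prod_j(N_{-1,j}+N_{0,j}+N_{1,j})=D_n(\vec{z},\vec{z})$. In the same way, the $\vec{\rho}$ with no entry $1$ give $D_n(\vec{z},\base)$, those with no entry $-1$ give $D_n(\base,\vec{z})$, and $\vec{\rho}=\vec{0}$ gives $D_n(\base,\base)$. By inclusion and exclusion, the $\vec{\rho}$ occurring in \eqref{eq:nev} give
$$D_n(\vec{z},\vec{z})-\big(D_n(\vec{z},\base)+D_n(\base,\vec{z})-D_n(\base,\base)\big)=\pois_n(\vec{z})-\Im[K_n(\vec{z})].$$
Now integrate with respect to $\mu$.
\end{proof}

The kernel $D_n$ recovers a bounded function from its imaginary part.

\begin{lemma}\label{lem:bounded}
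Let $f$ be bounded on the closure of $\C^{+n}$ in $\C^n$ and holomorphic in a neighborhood of this closure. Then, for all $\vec{z},\vec{w}\in\C^{+n}$,
$$\frac{f(\vec{z})-\bar{f(\vec{w})}}{2\I}=\frac{1}{\pi^n}\int_{\R^n}D_n(\vec{z},\vec{w},\vec{t})\,\Im[f(\vec{t})]\diff\vec{t}.$$
\end{lemma}

\begin{proof}
As a function of $t_\ell$, the $\ell$-th factor of $D_n$ is $O(|t_\ell|^{-2})$ at infinity, and $z_\ell$ is its only pole in the closed upper half-plane. The residue theorem, applied in one variable after another, gives
$$f(\vec{z})=\frac{1}{\pi^n}\int_{\R^n}D_n(\vec{z},\vec{w},\vec{t})f(\vec{t})\diff\vec{t}.$$
Interchanging $\vec{z}$ with $\vec{w}$ and conjugating, we get
$$\bar{f(\vec{w})}=\frac{1}{\pi^n}\int_{\R^n}D_n(\vec{z},\vec{w},\vec{t})\bar{f(\vec{t})}\diff\vec{t}.$$
Subtract and divide by $2\I$.
\end{proof}

\section{The main theorem}\label{sec:main}

We can now prove \cite[Theorem 4.1]{LN}.

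\begin{theorem}[Luger and Nedic]\label{thm:main}
The Herglotz-Nevanlinna functions on $\C^{+n}$ are exactly the functions
\begin{equation}\label{eq:rep}
q(\vec{z})=a+\sum_{\ell=1}^n b_\ell z_\ell+\frac{1}{\pi^n}\int_{\R^n}K_n(\vec{z},\vec{t})\diff\mu(\vec{t})
\end{equation}
with $a\in\R$, $\vec{b}\in[0,\infty)^n$, and $\mu$ a positive Borel measure on $\R^n$ that satisfies \eqref{eq:growth} and \eqref{eq:nev}. The triple $(a,\vec{b},\mu)$ is determined by $q$.
\end{theorem}

\begin{proof}
We treat uniqueness, sufficiency and necessity in this order.

\smallskip
{\it Step 1: Uniqueness.} Let $q$ be given by \eqref{eq:rep}, with data as in the theorem. Since $K_n(\base,\vec{t})$ is purely imaginary, $a=\Re[q(\base)]$. By Proposition \ref{prop:kernel},
\begin{equation}\label{eq:im}
\Im[q(\vec{z})]=\sum_{\ell=1}^n b_\ell\Im[z_\ell]+u(\vec{z}),\qquad u(\vec{z}):=\frac{1}{\pi^n}\int_{\R^n}\pois_n(\vec{z},\vec{t})\diff\mu(\vec{t}).
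\end{equation}
Take $z_j=\I y$ with $y\geq1$, and $z_\ell=\I$ for $\ell\neq j$. Then $\pois_n(\vec{z},\vec{t})/y$ is at most $1/\omega(\vec{t})$ and tends to $0$ as $y\to\infty$, so $\Im[q(\vec{z})]/y\to b_j$. Thus $q$ determines $\vec{b}$, and hence $u$.

If $\psi$ is continuous with compact support, then $|\psi|\leq C/\omega$ for some $C$. Its means \eqref{eq:means} therefore satisfy $|\psi_\eps|\leq2^nC/\omega$ for $\eps\leq1$. By Fubini's theorem and dominated convergence,
$$\int_{\R^n}\psi(\vec{x})u(\vec{x}+\eps\base)\diff\vec{x}=\int_{\R^n}\psi_\eps\,\diff\mu\longrightarrow\int_{\R^n}\psi\,\diff\mu\qquad\text{as }\eps\to0^+.$$
So $u$ determines $\mu$.

\smallskip
{\it Step 2: Sufficiency.} The kernel $K_n$ is holomorphic in $\vec{z}$, and $\omega K_n$ is bounded in $\vec{t}$, locally uniformly in $\vec{z}$. Hence \eqref{eq:rep} defines a holomorphic function. Its imaginary part is non-negative by \eqref{eq:im}.

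\smallskip
{\it Step 3: Necessity.} Let us say that a finite positive Borel measure $\nu$ on $X$ \emph{represents} a function $q\colon\C^{+n}\to\C$ if
\begin{equation}\label{eq:two}
\frac{q(\vec{z})-\bar{q(\vec{w})}}{2\I}=\int_X\prod_{\ell=1}^n k(z_\ell,w_\ell,t_\ell)\,\diff\nu(\vec{t})\qquad\text{for all }\vec{z},\vec{w}\in\C^{+n}.
\end{equation}

\smallskip
{\it Step 3a: Every Herglotz-Nevanlinna function $q$ is represented by some $\nu$.} For $0<\eps<1$, put
$$\varphi_\eps(z):=\frac{z+\I\eps}{1-\I\eps z},\qquad q_\eps(\vec{z}):=q(\varphi_\eps(z_1),\ldots,\varphi_\eps(z_n)).$$
The map $\varphi_\eps$ fixes $\I$ and tends to the identity as $\eps\to0^+$. It sends the closed upper half-plane into a compact subset of $\C^+$, because $\varphi_\eps(\infty)=\I/\eps$ and
$$|1-\I\eps z|^2\,\Im[\varphi_\eps(z)]=(1+\eps^2)\Im[z]+\eps(1+|z|^2).$$
So Lemma \ref{lem:bounded} applies to $q_\eps$. It says that $q_\eps$ is represented by the positive measure $\nu_\eps$ on $\R^n\subset X$ with density $\pi^{-n}\Im[q_\eps]/\omega$. Taking $\vec{z}=\vec{w}=\base$, we see that $\nu_\eps(X)=\Im[q(\base)]$ for every $\eps$. Let $\nu$ be a weak-$*$ limit of $\nu_\eps$ along a sequence $\eps\to0^+$. The integrand in \eqref{eq:two} is continuous on $X$ and $q_\eps\to q$ pointwise, so $\nu$ represents $q$.

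\smallskip
{\it Step 3b: If $\nu$ represents a function $q$ and $b_j:=\nu(F_j)$, then the restriction of $\nu$ to $X\setminus F_j$ represents $q(\vec{z})-b_jz_j$.} We may take $j=1$. Write $\vec{z}=(z_1,z')$ and $\vec{w}=(w_1,w')$. The face $F_1$ contributes to the integral in \eqref{eq:two} the amount
$$\frac{z_1-\bar{w_1}}{2\I}\,\beta(z',w'),\qquad\text{where}\quad\beta(z',w'):=\int_{F_1}\prod_{\ell=2}^n k(z_\ell,w_\ell,t_\ell)\,\diff\nu(\vec{t}).$$
We have to show that $\beta\equiv b_1$. For $y\geq1$, the function
$$\frac{2}{y+1}\,k(\I y,\I,t)=\frac{t-\I}{t-\I y}$$
has modulus at most $1$. It equals $1$ at $t=\infty$, and for real $t$ it tends to $0$ as $y\to\infty$. Put $z_1=\I y$ and $w_1=\I$ in \eqref{eq:two}, and multiply by $2/(y+1)$. By dominated convergence,
$$\beta(z',w')=\lim_{y\to\infty}\frac{q(\I y,z')-\bar{q(\I,w')}}{\I(y+1)}=\lim_{y\to\infty}\frac{q(\I y,z')}{\I(y+1)}.$$
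Thus $\beta$ does not depend on $w'$. By \eqref{eq:k}, we have $\beta(z',w')=\bar{\beta(w',z')}$, so it does not depend on $z'$ either. Setting all entries of $z'$ and $w'$ equal to $\I$ gives $\beta\equiv\nu(F_1)=b_1$.

\smallskip
{\it Step 3c: Conclusion.} Let $q$ be a Herglotz-Nevanlinna function. Take the measure from Step 3a and apply Step 3b for $j=1,\ldots,n$ in turn, each time to the function and measure just obtained. This yields numbers $b_\ell\geq0$ and a finite positive measure $\nu_0$, carried by $\R^n$, that represents $q_0(\vec{z}):=q(\vec{z})-\sum_\ell b_\ell z_\ell$. The measure $\diff\mu:=\pi^n\omega\,\diff\nu_0$ satisfies \eqref{eq:growth}, and
\begin{equation}\label{eq:final}
\frac{q_0(\vec{z})-\bar{q_0(\vec{w})}}{2\I}=\frac{1}{\pi^n}\int_{\R^n}D_n(\vec{z},\vec{w},\vec{t})\diff\mu(\vec{t}).
\end{equation}
By \eqref{eq:K} and \eqref{eq:final} with $\vec{w}=\base$,
$$\frac{1}{\pi^n}\int_{\R^n}K_n(\vec{z},\vec{t})\diff\mu(\vec{t})=q_0(\vec{z})-\bar{q_0(\base)}-\I\,\Im[q_0(\base)]=q_0(\vec{z})-\Re[q_0(\base)].$$
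This is \eqref{eq:rep} with $a:=\Re[q_0(\base)]$. Taking imaginary parts, and using \eqref{eq:final} with $\vec{w}=\vec{z}$, we find
$$\int_{\R^n}\Im[K_n(\vec{z},\vec{t})]\diff\mu(\vec{t})=\pi^n\,\Im[q_0(\vec{z})]=\int_{\R^n}\pois_n(\vec{z},\vec{t})\diff\mu(\vec{t}).$$
By Proposition \ref{prop:kernel}, this is the Nevanlinna condition \eqref{eq:nev}.
\end{proof}

\begin{remark}
Neither constant functions nor the case $n=1$ need separate treatment. For $n=1$, the product defining $\beta$ and the sum in \eqref{eq:nev} are empty, and the argument proves Nevanlinna's formula.
\end{remark}

A final example shows what is gained by keeping $\vec{w}$ independent of $\vec{z}$.

\begin{example}
Let $n=2$ and let $\nu$ be the unit mass at $(\infty,\infty)$. For $\vec{w}=\vec{z}$, the right-hand side of \eqref{eq:two} is $\Im[z_1]\,\Im[z_2]$. This function is positive and harmonic in each variable, but it is not linear. Positivity of the measure alone therefore cannot produce the linear term. The two-point identity excludes $\nu$ at once, since here $\beta(z_2,w_2)=(z_2-\bar{w_2})/(2\I)$ depends on $w_2$.\hfill$\lozenge$
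\end{example}

\end{document}
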